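\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ad}{\mathcal A}
\newcommand{\av}{\operatorname*{av}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Nonlocal Alexandrov theorem]{Alexandrov theorem for nonlocal curvatures:
beyond nondegeneracy and improved integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal mean curvature, measurable sets, Riesz potentials, monotonicity formula.}
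\subjclass[2020]{53C24, 49Q15, 28A75, 31B15.}

\begin{abstract}
We prove that a measurable set of finite measure in $\R^d$ with constant nonlocal mean
curvature for the kernel $|x|^{-\alpha}$ is a ball, in the whole range $0<\alpha<d$ and under
no further hypothesis. For a general radial non-increasing kernel $h\in L^1_{\rm loc}$, we
describe all sets with constant $h$-mean curvature, degenerate or not, provided that either
$h=O(|x|^{1-d})$ at the origin or the set has finite perimeter. This extends a theorem of Bucur
and Fragal\`a, and corrects it for kernels with an intermediate plateau, for which balls of
different radii may coexist.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $h(x)=\varphi(|x|)$ be a kernel in $L^1_{\rm loc}(\R^d)$, with $\varphi$
non-negative, non-increasing and not constant. The first variation of the nonlocal perimeter
$\int_\Om\int_{\Om^c}h(x-y)\,dx\,dy$ is the \emph{nonlocal $h$-mean curvature} of $\Om$. Up to an
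additive constant (which is infinite if $h\notin L^1$), it equals $-2u$, where
$$u(x):=\int_\Om h(x-y)\,dy .$$
Accordingly, a measurable set with $0<|\Om|<\infty$ is called \emph{$h$-critical} if
\begin{equation}\label{f:crit}
u=c\quad\text{on }\partial^*\Om
\end{equation}
for some constant $c$. Here $\partial^*\Om$ is the set of points where both $\Om$ and $\Om^c$
have positive upper density. In view of Alexandrov's theorem \cite{Al}, of its version for sets
of finite perimeter \cite{DM}, and of its fractional counterpart for smooth sets
\cite{CFSW,CFMN}, one expects critical sets to be made of balls.

Two lines of research have addressed this question. The first one concerns the Riesz kernels
$|x|^{-\alpha}$. Fraenkel \cite{Fr} settled the Newtonian case for bounded open sets. Other
exponents were reached, for convex or sufficiently smooth domains, in \cite{Re,LZ,CNT}. Finally,
G\'omez-Serrano, Park, Shi and Yao \cite[Theorem C]{GPSY} allowed singularities of any order
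$\alpha<d$, for bounded Lipschitz domains (or domains with rectifiable boundary if $d=2$).

The second line, due to Bucur and Fragal\`a, concerns arbitrary measurable sets. After treating
$h=\chi_{B_r}$ in \cite{BF1}, they studied general kernels in \cite{BF2} under two assumptions.
One is that $\Om$ is \emph{$h$-nondegenerate}:
\begin{equation}\label{f:nondeg}
\inf_{x_1\ne x_2\in\partial^*\Om}\ \frac1{|x_1-x_2|}\int_\Om|h(x_1-y)-h(x_2-y)|\,dy>0 .
\end{equation}
The other is the \emph{improved integrability} of the kernel:
\begin{equation}\label{f:improved}
\int_1^\infty\big(\mathcal L^1(\{\varphi>s\})\big)^{d-1}\,ds<\infty ,
\end{equation}
which for Riesz kernels means $\alpha<d-1$. Their Theorem 1 states that $\Om$ is then a finite
union of equal balls, with lower bounds on the radius and on the mutual distances.

Our purpose is to do without these assumptions. The geometry of the kernel enters through the
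set of its \emph{active radii},
$$S:=\{r>0:\ \varphi\text{ is not constant in any neighbourhood of }r\},\qquad\eta:=\inf S .$$
As in \cite{BF2}, $\eta$ is the radius of the top plateau of $h$. We call two measurable sets
$A,A'$ \emph{independent} if $|A\cap(A'+z)|=0$ whenever $|z|\in S$.

\begin{theorem}\label{t:general}
Let $\Om$ be $h$-critical, and assume that $u\in W^{1,1}_{\rm loc}(\R^d)$. This is the case if
\begin{itemize}
\item[(a)] $h(x)=O(|x|^{1-d})$ as $x\to0$, with $\Om$ merely measurable; or if
\item[(b)] $\Om$ has finite perimeter, with no condition on $h$.
\end{itemize}
Then, up to a null set, $\Om$ is the disjoint union of a measurable set $D$ and of at most
countably many open balls $B^i$ of radii $R_i>\eta/2$, such that
\begin{itemize}
\item[(i)] each $B^i$ is independent of $\Om\sm B^i$, and $D$ is independent of $\Om$;
\item[(ii)] $u=c$ on each $\partial B^i$ and a.e.\ in $D$.
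\end{itemize}
Conversely, every such union of finite positive measure is $h$-critical. Moreover, $|D|=0$ if
$\eta=0$ or if $\Om$ is $h$-nondegenerate.
\end{theorem}

By (i), the potential of $\Om\sm B^i$ is constant on $B^i$, so (ii) imposes one scalar equation
for each ball.

\begin{corollary}\label{c:balls}
Let $\Om$ be as in Theorem \ref{t:general}.
\begin{itemize}
\item[(1)] If $\varphi$ is strictly decreasing, $\Om$ is equivalent to a ball.
\item[(2)] If $S$ is an interval or a point, and either $\eta=0$ or \eqref{f:nondeg} holds, then
$\Om$ is equivalent to a finite union of equal balls at mutual distance at least $\sup S$.
\item[(3)] If \eqref{f:nondeg} and \eqref{f:improved} hold, $\Om$ is equivalent to a finite union
of balls.
\end{itemize}
\end{corollary}

Condition \eqref{f:improved} implies (a), and (a) also covers $\alpha=d-1$. For $\alpha>d-1$ the
potential of a measurable set is a priori only H\"older continuous, and a different argument is
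needed. Our main result is that rigidity persists throughout the range of local integrability.

\begin{theorem}\label{t:riesz}
Let $h(x)=|x|^{-\alpha}$ with $0<\alpha<d$. Then every $h$-critical measurable set is equivalent
to a ball.
\end{theorem}

\begin{remark}[on the degenerate part]
When $\eta>0$, the set $D$ cannot be dispensed with, since any set of diameter at most $\eta$ is
critical. Further degenerate examples are given in \cite[Section 2.1]{BF1}. Theorem
\ref{t:general} shows that all of them come from the same mechanism: the points of $D$ avoid the
active distances from $\Om$.
\end{remark}

\begin{remark}[on what is left open]
We do not know whether the assumption $u\in W^{1,1}_{\rm loc}$ can be removed from Theorem
\ref{t:general} for every kernel. The case not covered here is that of a set of infinite perimeter
and a kernel which violates (a) without being a pure power.
\end{remark}

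\begin{example}[different radii]\label{e:three}
Let $g(R):=|B_R\cap B_1(p)|$ for $p\in\partial B_R$; this function is strictly increasing. Take
$$h=a\chi_{B_1}+\chi_{B_{20}},\qquad\Om=B_2(-13e_1)\cup B_1(0)\cup B_2(13e_1).$$
Then $u=ag(1)+|B_1|+2|B_2|$ on the central sphere, and $u=ag(2)+|B_1|+|B_2|$ on the other two.
So $\Om$ is critical for $a=|B_2|/(g(2)-g(1))$. It is also nondegenerate. Indeed, the integral in
\eqref{f:nondeg} is at least $ag(1)$ for points on different spheres, while for points on the same
sphere one uses that a ball of diameter larger than $1$ is $\chi_{B_1}$-nondegenerate
\cite[Proposition 10]{BF1}. As stated, \cite[Theorem 1]{BF2} would give equal balls at distance
at least $20$. Hence these two conclusions require a restriction on the kernel, such as the one
in Corollary \ref{c:balls}(2).
\end{example}

\begin{example}[infinitely many balls]
Let $\lambda=1/100$, $q\in(0,\lambda^{-d})$, and
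$$h=\sum_{k\ge0}q^k\chi_{B_{\lambda^k}},\qquad
\Om=\bigcup_{k\ge0,\ \pm}\lambda^kB_{1/10}\big(\pm\tfrac7{10}e_1\big).$$
If $x$ lies on a sphere of the $k$-th generation and $p\in\partial B_{1/10}$, then
$$u(x)-u(0)=(q\lambda^d)^k\Big[-|B_{1/10}|
+\sum_{n\ge1}q^n\big(|B_{1/10}\cap B_{\lambda^n}(p)|-\lambda^{nd}|\Om|\big)\Big].$$
The coefficient of $q^n$ is positive and comparable to $\lambda^{nd}$, so the bracket vanishes for
some $q\in(0,\lambda^{-d})$. For this $q$, $\Om$ is a critical set of finite perimeter.
\end{example}

The proofs do not use moving planes. For Theorem \ref{t:general} we test \eqref{f:crit} against the
midpoints of the chords of $\Om$. This is an infinitesimal form of Brock's continuous Steiner
symmetrization \cite{Br}, whose use for interaction energies we borrow from \cite{CHVY,GPSY}. The
additional work consists in handling arbitrary slices and in analysing the equality case at a
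single radius.

In Theorem \ref{t:riesz}, the difficulty is that on a fractal boundary \eqref{f:crit} does not
obviously imply stationarity under smooth deformations. We measure the defect by a scalar function
$\Pi$, which appears as the error in a monotonicity formula of Weiss type \cite{We}. (Formulas
without error, for minimizers of related fractional problems, are in \cite{ALP,AS}.) The main new
point is that this error has the right sign where $\Pi$ is touched from below, and that this
suffices to prove $\Pi\equiv0$ by a minimum principle. We also use the extension of \cite{CS},
Federer's dimension reduction, and a doubling of variables in the style of \cite{IL}.

Section \ref{s:prel} contains some preliminaries. Theorems \ref{t:general} and \ref{t:riesz} are
proved in Sections \ref{s:general} and \ref{s:riesz} respectively.

\section{Preliminaries}\label{s:prel}

We write $\chi=\chi_\Om$ and $h_x=h(x-\cdot)$, and we denote by $\Om^{(t)}$ the set of points where
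$\Om$ has density $t$. Subtracting a constant, we assume $\varphi(\infty)=0$. Taking $\varphi$ right
continuous and setting $\mu=-D\varphi$, we have
$$h=\int_0^\infty\chi_{B_r}\,d\mu(r),\qquad S=\operatorname{supp}\mu\subset(0,\infty).$$

\subsection{On the boundary of a critical set}

Let $O$ and $O'$ be the largest open sets contained, up to null sets, in $\Om$ and in $\Om^c$
respectively, and let $K=\R^d\sm(O\cup O')$. We fix a Borel representative with
$O\subset\Om\subset O\cup K$.

\begin{lemma}
If $\Om$ is $h$-critical, then $K=\overline{\partial^*\Om}$, $u=c>0$ on $K$, and $K$ and $\Om$ are
bounded.
\end{lemma}

\begin{proof}
Clearly $\overline{\partial^*\Om}\subset K$. A ball meeting both $\Om$ and $\Om^c$ in positive
measure contains arbitrarily small closed balls in which they have equal measure. A nested sequence
of such balls shrinks to a point of $\partial^*\Om$, which gives the other inclusion. The function
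$u$ is continuous, vanishes at infinity, and is positive on $K\neq\emptyset$. Hence $u=c>0$ on $K$,
and $K$ is compact. The exterior of a large ball is connected, misses $K$ and has infinite measure,
so it lies in $O'$.
\end{proof}

Since $x\mapsto h_x\in L^1(\Om)$ is continuous, the infimum in \eqref{f:nondeg} can be taken over $K$.

\begin{lemma}\label{l:indep}
If a connected open set $U$ is independent of a set $A\subset\Om$, then $h_x=h_{\tilde x}$ a.e.\ in
$A$ for all $x,\tilde x\in\overline U$.
\end{lemma}

\begin{proof}
For $r\in S$, the open set $U+\partial B_r$ meets $A$ in a null set. It contains
$B_r(x)\Delta B_r(\tilde x)$ whenever $[x,\tilde x]\subset U$. Integrate with respect to $\mu$, then
use connectedness and continuity.
\end{proof}

\subsection{On the Sobolev regularity of the potential}

\begin{lemma}\label{l:sobolev}
For bounded $\Om$, each of (a) and (b) implies $u\in W^{1,1}_{\rm loc}(\R^d)$.
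\end{lemma}

\begin{proof}
In case (b), $\nabla u=h*D\chi\in L^1_{\rm loc}$. In case (a), write $h=\min\{h,\varphi(1)\}+k$, where
$k=\int_{(0,1]}\chi_{B_r}\,d\mu(r)$. The first term is in $BV_{\rm loc}$, so its contribution to $u$ is
locally Lipschitz. For the second one, we have $\mu((r,2r])\le\varphi(r)\le Cr^{1-d}$ for $r\le1$, and
$$|\xi|\,|\widehat{\chi_{B_r}}(\xi)|\le Cr^{d-1}\min\big\{r|\xi|,(r|\xi|)^{-(d-1)/2}\big\}.$$
Summing over dyadic scales shows that $|\xi|\,|\widehat k(\xi)|$ is bounded. Hence $k*\chi\in H^1$.
\end{proof}

\subsection{On the midpoints of chords}

In this subsection $\Om$ is any bounded Borel set, and $e$ is a unit vector. Lines parallel to $e$ are
identified with $\R$ through the height $x\cdot e$. The \emph{chord} of $x\in\Om$ is the largest closed
segment parallel to $e$, possibly reduced to $\{x\}$, which contains $x$ and lies in $\Om$ up to an
$\HH^1$-null set. Let $J(x)\subset\R$ be its interval of heights, and $m(x)$ the midpoint of $J(x)$.
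Distinct chords are disjoint. The function $m$ is bounded, and it is Borel because the chord contains
$x+te$ exactly when $\int_0^t(1-\chi(x+se))\,ds=0$.

For a bounded Borel function $w$, and for $z\cdot e>0$ in the second formula, set
$$G_w(z):=\int\chi(x)\chi(x+z)\big(w(x+z)-w(x)\big)\,dx,\qquad\GG_e(z):=G_m(z)-G_m(\bar z),$$
where $\bar z=z-2(z\cdot e)e$. These functions are continuous.

\begin{lemma}\label{l:mid}
We have $\GG_e\ge0$. If $\GG_e(z)=0$ and $\tau=z\cdot e$, then for a.e.\ $x\in\Om\cap(\Om-z)$ either
$J(x)$ and $J(x+z)$ are concentric, or one of them contains the $\tau$-neighbourhood of the other.
\end{lemma}

\begin{proof}
By Fubini's theorem, it is enough to consider two lines $\ell$ and $\ell+z=\ell+\bar z$. On each of them,
$\Om$ consists of countably many nontrivial chords and of a set of points with trivial chord, which we
call $A$ and $A'$ respectively.

Two nontrivial chords $J\subset\ell$ and $J'\subset\ell+z$, with midpoints $m$ and $m'$, contribute
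$$(m'-m)\big(f(\tau)-f(-\tau)\big),\qquad f(t):=|J\cap(J'-t)| .$$
The function $f$ depends only on $|t-(m'-m)|$. It is constant while this quantity is at most
$b=\frac12\big||J|-|J'|\big|$, and then it decreases strictly until it vanishes. So the contribution is
non-negative. If it is zero while $f(\tau)>0$ and $m\ne m'$, then $|m'-m|+\tau\le b$, which is the second
alternative.

A point $s\in A$ and a chord $J'$ contribute $(m'-s)\big(\chi_{J'}(s+\tau)-\chi_{J'}(s-\tau)\big)\ge0$. If this
vanishes and $s+\tau\in J'$, then $s-\tau\in J'$. The case of a chord $J$ and a point of $A'$ is symmetric.
Finally, $A$ and $A'$ contribute $\tau|A\cap(A'-\tau)|+\tau|A\cap(A'+\tau)|$.
\end{proof}

Let $h^\delta$ and $u^\delta=h^\delta*\chi$ be the convolutions of $h$ and $u$ with a radially non-increasing
mollifier of radius $\delta$. Then $h^\delta$ is radially non-increasing too. Since $\partial_eh^\delta$ is odd
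under both $z\mapsto-z$ and $z\mapsto\bar z$, we have
\begin{equation}\label{f:test}
\int_\Om w\,\partial_eu^\delta=\frac12\int G_w\,\partial_eh^\delta
=-\frac12\int_{\{z\cdot e>0\}}\big(G_w(z)-G_w(\bar z)\big)\,|\partial_eh^\delta(z)|\,dz .
\end{equation}

\section{Proof of Theorem \ref{t:general}}\label{s:general}

{\bf Outline.} We first show that $\GG_e$ vanishes at the active radii. This is the only place where the
Sobolev regularity of $u$ is used, and under (a) or (b) it is provided by Lemma \ref{l:sobolev}. We then fix
$r\in S$ and prove that points of $\Om$ at distance $r$ are joined by segments in $O$, and that such segments
lie in spherical components of $O$.

\subsection{Step 1 (balance)}\

$\bullet$ {\it Claim 1. For every $e$, we have $\GG_e(z)=0$ whenever $z\cdot e>0$ and $|z|\in S$.}

\begin{proof}
The endpoints of every chord, trivial or not, lie in $K$, where $u=c$. Consider a line parallel to $e$ on which
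$u$ is locally absolutely continuous. The integral of $\partial_eu$ over each nontrivial chord is zero, and
$\partial_eu=0$ at a.e.\ point with trivial chord. Since $m$ is constant on chords,
\begin{equation}\label{f:line}
\int_{\Om\cap\ell}m\,\partial_eu\,d\HH^1=0\qquad\text{for a.e.\ line $\ell$ parallel to $e$}.
\end{equation}
As $u^\delta\to u$ in $W^{1,1}_{\rm loc}$, \eqref{f:test} gives $\int_{\{z\cdot e>0\}}\GG_e|\partial_eh^\delta|\to0$.
In this half-space, $|\partial_eh^\delta|$ converges weakly to the measure $-\partial_eh$, whose support is
$\{|z|\in S\}$. The claim follows because $\GG_e$ is continuous and non-negative.
\end{proof}

\subsection{Step 2 (segments of active length)}
Fix $r\in S$, and let $|y-z|=r$.

\smallskip
$\bullet$ {\it Claim 2a. If $y,z\in\Om^{(1)}$, then the open segment $(y,z)$ lies in $O$.}

$\bullet$ {\it Claim 2b. The same holds if $y\in O$ and $z\notin O'$.}

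\begin{proof}[Proof of Claim 2a]
Apply Lemma \ref{l:mid} to the vector $re$. Two concentric or nested chords on the same line coincide. Hence
$$\int\chi(x)\chi(x+re)\big(1-\chi(x+te)\big)\,dx=0$$
for a.e.\ $t\in(0,r)$, and by continuity for all such $t$. Since $e$ is arbitrary, no segment of length $r$ with
endpoints in $\Om^{(1)}$ meets $\Om^{(0)}$.

Suppose that $p\in(y,z)\sm O$. Then there are $p_n\in\Om^{(0)}$ with $0<\e_n:=|p_n-p|\to0$. Let
$$\Psi_n(x)=x+r\,\frac{p_n-x}{|p_n-x|}.$$
The differential of $\Psi_n$ at $y$ converges to a matrix with eigenvalues $1$ and $1-r/|p-y|\ne0$. So $\Psi_n$ maps
$B_{\e_n}(y)$ into $B_{C\e_n}(z)$ in a uniformly bi-Lipschitz way. As $y$ and $z$ are density points, for large $n$
there is $x\in B_{\e_n}(y)$ such that both $x$ and $\Psi_n(x)$ lie in $\Om^{(1)}$. The segment joining them has length
$r$ and contains $p_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim 2b]
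Let $p\in(y,z)$, and take $z_n\in\Om^{(1)}$ converging to $z$. The points $y_n=z_n+r(p-z_n)/|p-z_n|$ converge to $y$, so
they eventually lie in $O$. By Claim 2a, $p\in(y_n,z_n)\subset O$.
\end{proof}

\subsection{Step 3 (detection of balls)}
A \emph{long chord} is a connected component, of length larger than $r$, of the intersection of $O$ with a line.

\smallskip
$\bullet$ {\it Claim 3a. Every line close to a long chord carries a nearby long chord, whose endpoints depend
continuously on the line. Sufficiently close parallel long chords have their midpoints at the same height.}

$\bullet$ {\it Claim 3b. The connected component of $O$ containing a long chord is a ball.}

\begin{proof}[Proof of Claim 3a]
Let $(p,q)$ be a long chord with direction $e=(q-p)/|q-p|$. For $0<t<r$ we have $q+(t-r)e\in O$ and $q\notin O$, so
$q+te\in O'$ by Claim 2b. The same happens beyond $p$. As $O$ and $O'$ are open, the first assertion follows. We also see
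that the closure of a long chord is a chord in the sense of Section \ref{s:prel}.

Choose $x_0$ with $[x_0,x_0+re]\subset(p,q)$. For $x$ close to $x_0$ and $z\in\partial B_r$ close to $re$, both $J(x)$ and
$J(x+z)$ are close to $J(x_0)$. This excludes the second alternative in Lemma \ref{l:mid}. Hence $m(x)=m(x+z)$ for a.e.\
such $x$, and by continuity for $x=x_0$. The points $x_0+z$ cover all the parallel lines close to $(p,q)$.
\end{proof}

\begin{proof}[Proof of Claim 3b]
Given a ball $B$, we say that $p\in\partial B$ is \emph{attached} to $B$ if $O$ contains a ball internally tangent to $B$ at
$p$, and some chord of $B$ issuing from $p$ is a long chord.

Near an endpoint of the given long chord, $O$ is the epigraph of a continuous function, by Claim 3a. Touch this graph from
above with a steep paraboloid. We obtain a nearby parallel long chord $(p,q)$, in the same component of $O$, and a ball
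$B_\e(p+\e n)\subset O$ with $|n|=1$ and $n\cdot(q-p)>0$. So $p$ is attached to the ball $B=B_R(p+Rn)$ whose boundary passes
through $q$, and $2R>r$.

We now prove the following propagation property:
\begin{equation}\label{f:prop}
\begin{array}{c}
\text{if $p$ is attached to $B$, $q\in\partial B$ and $|q-p|>r$,}\\
\text{then $(p,q)$ is a long chord and $q$ is attached to $B$.}
\end{array}
\end{equation}
Let $n$ be the inner normal to $B$ at $p$. For $e\cdot n>0$, let $L(e)>0$ be the largest number such that
$(p,p+L(e)e)\subset O$. By Claim 3a, the set $E=\{e:\ e\cdot n>0,\ L(e)>r\}$ is open and $L$ is continuous on it. Put
$$q(e)=p+L(e)e,\qquad T(e)=\frac{L(e)}{2e\cdot n}=f(q(e)),\qquad\text{where }f(x)=\frac{|x-p|^2}{2(x-p)\cdot n}.$$
The level set $\{f=t\}$ is the sphere $\partial B_t(p+tn)$ deprived of $p$.

Fix $e\in E$. The reflection exchanging $p$ and $q(e)$ preserves the ball $B_{T(e)}(p+T(e)n)$. By Claim 3a, it maps into $O$
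the part near $p$ of the interior tangent ball. So $O$ contains a ball internally tangent to $B_{T(e)}(p+T(e)n)$ at $q(e)$.
Since $q(e')\notin O$, for $e'$ close to $e$ we get
$$T(e')-T(e)\ge-C|q(e')-q(e)|^2\ge-C'\big(|e'-e|^2+|T(e')-T(e)|^2\big).$$
As $T$ is continuous, this yields $T(e')-T(e)\ge-2C'|e'-e|^2$. Thus all the lower Dini derivatives of $T$ are non-negative,
at every point and in every direction. Therefore $T$ is locally constant on $E$.

It follows that $E_0=\{e\in E:\ T(e)=R\}$ is a nonempty open subset of the cap $\{e:\ 2R\,e\cdot n>r\}$. Let $e$ be a point of
the cap in the closure of $E_0$. The chord of $B$ from $p$ in direction $e$ lies in $\overline O$, hence it misses $O'$. Claim
2b, applied to $p+te$ and $p+(t+r)e$ with $t>0$ small, gives $L(e)>r$. So $e\in E$, and $e\in E_0$ by continuity. Since the cap
is connected, it coincides with $E_0$. Together with the tangent balls found above, this proves \eqref{f:prop}.

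Applying \eqref{f:prop} twice, through the antipode, we see that all points of $\partial B$ within a fixed distance from an
attached point are attached. So every point of $\partial B$ is attached, and by \eqref{f:prop} every diameter is a long chord.
Hence $B\subset O$ and $\partial B\subset K$.
\end{proof}

\subsection{Step 4 (conclusion)}
Let $B^i$ be the components of $O$ which are balls of diameter larger than $\eta$, and let $D=\Om\sm\bigcup_iB^i$.

\smallskip
{\it Proof of (i).} Let $|z|\in S$ and $A=\Om^{(1)}\cap(\Om^{(1)}-z)$. Almost every $x\in A$ is a two-sided accumulation point of
$A\cap(x+\R z)$. For such $x$, Claim 2a gives $[x,x+z]\subset O$. By Claim 3b, $x$ and $x+z$ lie in the same ball $B^i$. This is (i).

\smallskip
{\it Proof of (ii) and of the converse.} We have $u=c$ on $K$, which contains each $\partial B^i$. Any other component $U$ of $O$
lies in $D$. By Lemma \ref{l:indep}, $u$ is constant on $\overline U$, and the constant is $c$ because $\partial U\subset K$.
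Conversely, assume (ii). A ball centred at a point of $\partial^*\Om$ either meets $D$ in positive measure or meets some
$\partial B^i$. So \eqref{f:crit} follows from the continuity of $u$.

\smallskip
{\it Proof of the last assertion.} Assume $|D|>0$. Then $|D\cap(D+z)|>0$ for all small $z$, so $\eta>0$ by (i). Let us show that
\eqref{f:nondeg} fails. If $D$ contains a component $U$ of $O$, apply Lemma \ref{l:indep} to two points of $\partial U$. Otherwise
$D\subset K$. The function $k(x)=\int\HH^{d-1}(\Om\cap\partial B_r(x))\,d\mu(r)$ is locally bounded, since $\eta>0$, and it vanishes
a.e.\ in $D$ by (i). By the area formula,
$$\int_\Om|h_{x+te}-h_x|\le\int_0^tk(x+se)\,ds .$$
For a.e.\ $x\in D$, the right-hand side is $o(t)$, and $x+te\in D$ along a sequence $t\downarrow0$. So the infimum in
\eqref{f:nondeg} is zero. \qed

\begin{proof}[Proof of Corollary \ref{c:balls}]
In all cases $|D|=0$. For (2), the distances between points of two balls $B^i\ne B^j$ fill an open interval which misses $S$ and whose
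upper end exceeds $\eta$. So ${\rm dist}(B^i,B^j)\ge\sup S$, and the potential of $B^j$ vanishes on $B^i$. Then
$c=\int|B^i\cap B_r(p)|\,d\mu(r)$ for $p\in\partial B^i$. This quantity is strictly increasing in $R_i$, so the radii are equal and the
balls are finitely many. Statement (1) is the case $S=(0,\infty)$.

For (3), note that \eqref{f:improved} means $\int_{(0,1)}r^{d-1}d\mu<\infty$. By Lemma \ref{l:indep}, the quotient in \eqref{f:nondeg} for
two points of $\partial B^i$ is at most $C\int_{(0,2R_i)}r^{d-1}d\mu$. So the radii are bounded from below.
\end{proof}

\section{Proof of Theorem \ref{t:riesz}}\label{s:riesz}

{\bf Outline.} If $\alpha\le d-1$, the result follows from Corollary \ref{c:balls}(1) and (a). From now on,
$$\beta:=d-\alpha\in(0,1),\qquad v:=u-c .$$
Let $\Sigma\subset K$ be the compact set of points having no neighbourhood in which $\Om$ has finite perimeter. In Steps 1--5 we prove that
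$\HH^{d-2+\beta}(\Sigma)=0$. In Step 6 we show that this is enough to recover Claim 1 of Section \ref{s:general}. We write $x=(x',x_d)$, and
$\av_Bf$ denotes the average of $f$ over $B$.

\subsection{Step 1 (flat points are regular)}
Criticality is preserved by rigid motions and dilations, so the following claim can be used at any position and scale.

\smallskip
$\bullet$ {\it Claim A. There is $\e=\e(d,\alpha)>0$ such that, if $\overline B_2\cap\{x_d>\e\}\subset O$ and
$\overline B_2\cap\{x_d<-\e\}\subset O'$, then $0\notin\Sigma$.}

\begin{proof}
Let $\gamma=\frac{1-\beta}{4d}$ and $\theta(t)=t-\frac14t^{1+\gamma}$, so that $\frac12\le\theta'\le1$ on $[0,4]$. Set $\psi(x')=(|x'|-1)_+^2$ and
$$F(x,y)=y_d-x_d-\theta(|y'-x'|)-\psi(x'),\qquad
\tau=\max\big\{F(x,y):\ x\in\overline B_2\sm O',\ y\in\overline B_2\sm O\big\}.$$
If $\tau\le0$, then in $B_1$ the function $\chi$ is non-decreasing along every direction of the cone $\{\xi_d>|\xi'|\}$. So it has locally bounded
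variation there, and we are done.

Assume that $\tau>0$ is attained at $(p,q)$. Put $\xi=q-p$ and
$$s:=\xi_d=\tau+\theta(|\xi'|)+\psi(p'),\qquad R:=\sqrt s .$$
Then $0<s\le2\e$, $|\xi'|\le2s$ and $\psi(p')\le s$. For small $\e$ we have $p,q\in B_{3/2}$. Moreover $p,q\in K$, since otherwise we could increase
$F$ by lowering $p$ or raising $q$. Note also that $|\nabla\psi|\le4R$ on $\{|x'-p'|\le R\}$.

The map $\Phi(x)=x+\xi+(\psi(x')-\psi(p'))e_d$ preserves the Lebesgue measure, and $F(x,\Phi(x))=\tau$. So, if $x\in B_R(p)\sm O'$, then
$\Phi(x)+te_d\in O$ for all small $t>0$. By continuity of translations in $L^1$,
\begin{equation}\label{f:order}
\chi\circ\Phi\ge\chi\quad\text{a.e.\ in }B_R(p).
\end{equation}

We next quantify this inequality, denoting by $c_j$ positive constants depending only on $d$ and $\alpha$. We have
$$F(p,p+2\xi)-\tau=\tau+\psi(p')+\tfrac14(2^{1+\gamma}-2)|\xi'|^{1+\gamma}\ge c_1s^{1+\gamma},$$
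and $F(q-2\xi,q)=F(p,p+2\xi)+O(s^{3/2})$. Since $F$ is Lipschitz and $\gamma<\frac12$, the maximality of $\tau$ gives
$$B_\varrho(p+2\xi)\subset O,\qquad B_\varrho(p-\xi)\subset O',\qquad\text{with }\varrho=c_2s^{1+\gamma}.$$
On $B_{Cs}(p)$ we have $\Phi(x)=x+\xi+O(s^{3/2})$, so $\Phi^3$ maps $B_{\varrho/2}(p-\xi)$ into $B_\varrho(p+2\xi)$. Writing $\chi\circ\Phi^3-\chi$ as a
telescopic sum and using \eqref{f:order}, we obtain
\begin{equation}\label{f:gain}
\int_{B_{Cs}(p)}(\chi\circ\Phi-\chi)\ge c_3s^{(1+\gamma)d}.
\end{equation}

Split $h=h_1+h_2$ with $h_2=\min\{h,R^{-\alpha}\}$. Then
$$|h_2*\chi(q)-h_2*\chi(p)|\le|\xi|\,\|\nabla h_2\|_{L^1}\le CsR^{\beta-1}=CR^{1+\beta}.$$
Moreover $h_1*\chi(q)=\int\chi(\Phi(x))\,h_1(q-\Phi(x))\,dx$, with $q-\Phi(x)=p-x-(\psi(x')-\psi(p'))e_d$. The bound on $\nabla\psi$ gives
$$|h_1(q-\Phi(x))-h_1(p-x)|\le CR\,|p-x|^{-\alpha}\chi_{B_{2R}(p)}(x),$$
and the integral of the right-hand side is at most $CR^{1+\beta}$. By \eqref{f:order} and \eqref{f:gain},
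$$0=u(q)-u(p)\ge\int(\chi\circ\Phi-\chi)(x)\,h_1(p-x)\,dx-CR^{1+\beta}\ge c_4s^{\beta+\gamma d}-Cs^{(1+\beta)/2}.$$
Since $\beta+\gamma d<(1+\beta)/2$, this is impossible for small $\e$.
\end{proof}

\subsection{Step 2 (the defect of stationarity)}
Let $\Gamma$ be the fundamental solution of the Laplacian, $\Delta\Gamma=\delta_0$. For $\rho:\R^d\to[0,1]$ with bounded support, set
$$Q_\rho(x)=\frac12\iint\rho(z)\rho(w)\big(\nabla\Gamma(x-z)-\nabla\Gamma(x-w)\big)\cdot\nabla h(z-w)\,dz\,dw,$$
and define
$$\Pi:=Q_\chi-\chi v .$$

$\bullet$ {\it Claim B. The function $\Pi$ is globally $\beta$-H\"older continuous, is $O(|x|^{-d})$ at infinity, and is harmonic outside $\Sigma$.}

\begin{proof}
For $|\xi|\le L$, we have
$$\int_{B_{4L}}|\nabla\Gamma(z+\xi)-\nabla\Gamma(z)|\,dz\le C|\xi|\big(1+\log(L/|\xi|)\big).$$
Since $|\nabla h(\xi)|=\alpha|\xi|^{\beta-d-1}$, the integral defining $Q_\rho$ converges absolutely, with a bound depending only on the support of $\rho$.
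It is clearly $O(|x|^{-d})$. Using also $|D^3\Gamma(z)|\le C|z|^{-d-1}$, we see that the second difference of $\nabla\Gamma$ with steps $\xi$ and $\zeta$ has
$L^1(\R^d)$ norm at most $C\min\{|\xi|,|\zeta|\}\big(1+|\log(|\xi|/|\zeta|)|\big)$. Integration against $|\xi|^{\beta-d-1}d\xi$ gives
$|Q_\rho(x+\zeta)-Q_\rho(x)|\le C|\zeta|^\beta$. The function $v$ is $\beta$-H\"older because $\|h(\cdot+\zeta)-h\|_{L^1}=C|\zeta|^\beta$. So is $\chi v$,
because $v=0$ on $K$ and $\chi$ is locally constant outside $K$.

Let $\rho_\delta$ be a mollification of $\chi$, and put $v_\delta=h*\rho_\delta-c$ and $\Pi_\delta=Q_{\rho_\delta}-\rho_\delta v_\delta$. Then $v_\delta\to v$ uniformly,
and $\Pi_\delta\to\Pi$ boundedly and a.e. We have $\nabla v_\delta(z)={\rm p.v.}\int\rho_\delta(w)\nabla h(z-w)\,dw$. Since $\nabla h$ is odd, it follows that
$Q_{\rho_\delta}(x)=\int\nabla\Gamma(x-z)\cdot\rho_\delta(z)\nabla v_\delta(z)\,dz$. Therefore
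\begin{equation}\label{f:Pi}
\Delta\Pi_\delta=\div(\rho_\delta\nabla v_\delta)-\Delta(\rho_\delta v_\delta)=-\div(v_\delta\nabla\rho_\delta).
\end{equation}
Outside $\Sigma$, $\nabla\rho_\delta$ converges weakly to the Radon measure $D\chi$, which is carried by $K$. Hence $\Delta\Pi=-\div(v\,D\chi)=0$ there.
\end{proof}

\subsection{Step 3 (a monotonicity formula with defect)}
Let $X=(x,y)\in\R^d\times(0,\infty)$, and identify $\R^d$ with $\{y=0\}$. Denote by $B^+$ and $\partial^+B$ the upper unit half-ball and half-sphere. For
$\rho:\R^d\to[0,1]$, consider functions of the form
\begin{equation}\label{f:ext}
V(X)={\rm const}+\int\rho(z)\big(|X-z|^{-\alpha}-|z|^{-\alpha}\big)\,dz .
\end{equation}
The kernel is integrable because $\beta<1$. Direct computation gives
\begin{equation}\label{f:bounds}
|V(X)-V(\tilde X)|\le C|X-\tilde X|^\beta,\qquad|\nabla V|\le Cy^{\beta-1},\qquad\div(y^{1-\beta}\nabla V)=0 .
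\end{equation}
Moreover, $-y^{1-\beta}\partial_yV$ is the convolution of $\rho$ with $\alpha y^{2-\beta}(|x|^2+y^2)^{-(d+2-\beta)/2}$. As $y\to0$, it converges boundedly and a.e.\ to
$\kappa\rho$, where $\kappa=\kappa(d,\alpha)>0$. Hence, for every $Z$ continuous up to $\{y=0\}$ with $|\nabla Z|\le Cy^{\beta-1}$,
\begin{equation}\label{f:green}
\int_{B^+}y^{1-\beta}\nabla V\cdot\nabla Z=\int_{\partial^+B}y^{1-\beta}Z\,\partial_\nu V+\kappa\int_{B_1}\rho Z .
\end{equation}
We set
$$\EE(V,\rho)=\int_{B^+}y^{1-\beta}|\nabla V|^2-\beta\int_{\partial^+B}y^{1-\beta}V^2-2\kappa\int_{B_1}\rho V .$$

From now on $V(X)=\int_\Om|X-z|^{-\alpha}dz-c$, which extends $v$. For $a\in K$, let $V_{a,r}(X)=r^{-\beta}V(a+rX)$ and $\chi_{a,r}(z)=\chi(a+rz)$. Since $V(a)=0$,
this pair satisfies \eqref{f:ext} with constant zero. Define
\begin{gather*}
\WW(a,r)=\EE(V_{a,r},\chi_{a,r}),\qquad P_a(t)=\av_{B_t(a)}\Pi-\Pi(a),\\
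\DD(a;r,R)=\int_{\{r<|X-a|<R\}}y^{1-\beta}\,\frac{\big((X-a)\cdot\nabla V-\beta V\big)^2}{|X-a|^{d+\beta+2}}\,dX .
\end{gather*}
By \eqref{f:bounds} and Claim B, both $\WW(a,r)$ and $r^{-\beta}P_a(r)$ are bounded.

\smallskip
$\bullet$ {\it Claim C. With $\kappa'=2\kappa|B_1|$, for every $a\in K$ and $r>0$,}
\begin{equation}\label{f:weiss}
2\DD(a;r,\infty)+\kappa'\beta\int_r^\infty t^{-\beta-1}P_a(t)\,dt=-\WW(a,r)+\kappa'r^{-\beta}P_a(r).
\end{equation}

\begin{proof}
Take $a=0$. We first replace $\chi$ by $\rho=\rho_\delta$, keeping the constant $c$ and dropping the index $\delta$. Let $V_r$ and $\rho_r$ be the rescaled functions. Then
$r\partial_r\rho_r=x\cdot\nabla\rho_r$ and $Z_r:=r\partial_rV_r=X\cdot\nabla V_r-\beta V_r$. The function $Z_r$ is of the form \eqref{f:ext} with the bounded density
$x\cdot\nabla\rho_r$, so it can be used in \eqref{f:green}. Since $Z_r=\partial_\nu V_r-\beta V_r$ on $\partial^+B$, we get
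$$r\frac{d\WW}{dr}=2\int_{\partial^+B}y^{1-\beta}Z_r^2-2\kappa r^{-d-\beta}\int_{B_r}v\,x\cdot\nabla\rho .$$
Testing \eqref{f:Pi} with $\frac12(r^2-|x|^2)_+$ gives
$$-\int_{B_r}v\,x\cdot\nabla\rho=\int_{B_r}x\cdot\nabla\Pi=|B_1|\,r^{d+1}P_0'(r).$$
Integrating from $r$ to $R$, and then by parts, we obtain
$$\WW(0,R)-\WW(0,r)=2\DD(0;r,R)+\kappa'\Big[t^{-\beta}P_0(t)\Big]_r^R+\kappa'\beta\int_r^Rt^{-\beta-1}P_0(t)\,dt .$$
This identity is unchanged if a constant is added to $P_0$. By \eqref{f:bounds} and dominated convergence, it passes to the limit $\delta\to0$. Finally, let $R\to\infty$. The
functions $V$ and $\Pi$ are bounded, and $y^{1-\beta}|\nabla V|^2$ is integrable because $|\nabla V|=O(|X|^{-\alpha-1})$ at infinity. So $\WW(0,R)$ and $R^{-\beta}P_0(R)$ tend to zero.
\end{proof}

\subsection{Step 4 (blow-up at admissible points)}
As $|X|\to\infty$, we have $(X-a)\cdot\nabla V-\beta V\to\beta c>0$, uniformly for $a\in K$. So there is $\delta_0>0$ such that $\DD(a;0,\infty)\ge\delta_0$ on $K$. Fix $\e_0>0$ with
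$$\kappa'\beta\e_0\int_0^\infty t^{-\beta-1}\min\{t,1\}\,dt\le\delta_0,$$
and consider the compact set of \emph{admissible} points
$$\Ad:=\big\{a\in K:\ P_a(t)\ge-\e_0\min\{t,1\}\ \text{ for all }t>0\big\}.$$
If $a\in\Ad$, then \eqref{f:weiss} shows that $\DD(a;0,\infty)$ and $\int_0^\infty t^{-\beta-1}|P_a|\,dt$ are finite. By Claim B, $t^{-\beta}P_a(t)$ is uniformly continuous as a function of
$\log t$, so it tends to zero as $t\to0$. Going back to \eqref{f:weiss}, we conclude that
\begin{equation}\label{f:adm}
\lim_{r\to0}\DD(a;0,r)=0,\qquad\lim_{r\to0}\WW(a,r)\le-\delta_0\qquad\forall a\in\Ad .
\end{equation}

$\bullet$ {\it Claim D. We have $\HH^\sigma(\Ad\cap\Sigma)=0$ for $\sigma=d-2+\beta$.}

\begin{proof}
Suppose not. By Frostman's lemma \cite[Theorem 8.8]{Ma}, $\Ad\cap\Sigma$ carries a nonzero finite measure giving mass at most $t^\sigma$ to each ball of radius $t$. By Egorov's theorem for this
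measure, there is a compact set $F\subset\Ad\cap\Sigma$ with $\HH^\sigma(F)>0$ on which $\DD(\cdot\,;0,r)\to0$ uniformly.

We use two standard facts on the Hausdorff content $\HH^\sigma_\infty$, see \cite[Chapter 11]{Gi}. First, $\limsup_{r\to0}r^{-\sigma}\HH^\sigma_\infty(F\cap B_r(a))>0$ for $\HH^\sigma$-a.e.\ $a\in F$.
Second, $\HH^\sigma_\infty$ is upper semicontinuous under Hausdorff convergence of compact sets. They provide $a\in F$ and $r_j\to0$ such that $\overline B_1\cap r_j^{-1}(F-a)$ converges to a set
$F_\infty\ni0$ with $\HH^\sigma_\infty(F_\infty)>0$. As $\sigma>d-2$, the span of $F_\infty$ contains a hyperplane, say $\{x_d=0\}$.

Up to a subsequence, $\chi_{a,r_j}$ converges weakly$^*$ in $L^\infty$ to some $\rho$. Then $V_{a,r_j}$ converges to the function $V_\infty$ given by \eqref{f:ext} with constant zero. The convergence is locally
uniform in $\{y\ge0\}$, and the gradients converge in $\{y>0\}$. The quantity $\DD$ is scale invariant, so the choice of $F$ and Fatou's lemma give
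$$(X-\xi)\cdot\nabla V_\infty=\beta V_\infty\qquad\forall\xi\in F_\infty .$$
Thus $V_\infty$ is $\beta$-homogeneous and independent of $x'$. Since $\kappa\rho$ is the limit of $-y^{1-\beta}\partial_yV_\infty$, the function $\rho$ takes constant values $\rho_\pm$ on $\{\pm x_d>0\}$.
Integrating first with respect to $z'$ in \eqref{f:ext}, we find
$$V_\infty(x,0)=c_0(\rho_+-\rho_-)\,{\rm sign}(x_d)\,|x_d|^\beta,\qquad c_0>0 .$$
By \eqref{f:adm}, dominated convergence, and \eqref{f:green} with $Z=V_\infty$,
$$-\delta_0\ge\lim_j\WW(a,r_j)=\EE(V_\infty,\rho)=-\kappa\int_{B_1}\rho V_\infty .$$
Hence $\rho_+\ne\rho_-$, and $V_\infty(\cdot,0)$ vanishes only on $\{x_d=0\}$.

Since $V_{a,r_j}=0$ on $r_j^{-1}(K-a)$, for large $j$ this set misses the two caps $\overline B_2\cap\{\pm x_d>\e\}$, with $\e$ as in Claim A. On each cap, $\chi_{a,r_j}$ is then identically $0$ or $1$. By weak
convergence, these two values are eventually $\rho_+$ and $\rho_-$, so they are different. Claim A gives $a\notin\Sigma$, a contradiction.
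\end{proof}

\subsection{Step 5 (the defect vanishes)}\

$\bullet$ {\it Claim E. We have $\Pi\equiv0$. Consequently $\Ad=K$ and $\HH^{d-2+\beta}(\Sigma)=0$.}

\begin{proof}
Otherwise $\Pi$ is not constant. Let $\Pi_*=\inf\Pi\le0$, and take a closed ball $B_*$, with centre $x_*$, on which $\Pi>\Pi_*$. Let $\psi_0$ be a smooth positive function equal to $|x-x_*|^{1-d}$ outside $B_*$.
There it is strictly subharmonic. Put $\Pi_1=\Pi-\lambda\psi_0$, with $\lambda>0$ so small that
$$\Pi_1>\Pi_*\ \text{ on }B_*,\qquad\lambda\psi_0\le\e_0,\qquad\lambda|\nabla\psi_0|\le\e_0 .$$
We have $\inf\Pi_1<\Pi_*$. This is clear if $\Pi_*<0$, since the infimum of $\Pi$ is then attained. If $\Pi_*=0$, it follows from $\Pi=O(|x|^{-d})$. Fix $\ell\in(\inf\Pi_1,\Pi_*)$. The set $M=\{\Pi_1\le\ell\}$ is
compact and disjoint from $B_*$. Choose $R$ with $M\cup K\subset B_{R-1}$.

Given $\delta>0$, by Claim D we can cover $\Ad\cap\Sigma$ with finitely many balls $B_{r_i}(x_i)$ meeting $K$, such that $r_i\le\frac14$ and $\sum_ir_i^{d-2+\beta}\le\delta$. For $\Lambda>0$, let
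$$\psi=\Lambda\sum_ir_i^{d-2+\beta}\ \Gamma*\frac{\chi_{B_{r_i}(x_i)}}{|B_{r_i}|}.$$
This function is continuous and subharmonic, and $\sup_{B_R}\psi+\|\psi\|_{L^1(B_R)}\le C_R\Lambda\delta$. If $x\in B_{r_i}(x_i)$, then $\Delta\psi$ has mass at least $\Lambda r_i^{d-2+\beta}$ in $B_{2r_i}(x)$. So the
average of $\psi$ over $B_{4r_i}(x)$ exceeds $\psi(x)$ by at least $c(d)\Lambda r_i^\beta$. Since $\Pi_1$ is $\beta$-H\"older, we can fix $\Lambda$, independently of $\delta$, so that
\begin{equation}\label{f:cusp}
\av_{B_{4r_i}(x)}(\Pi_1-\psi)<(\Pi_1-\psi)(x)\qquad\forall i,\ \forall x\in B_{r_i}(x_i).
\end{equation}

Let $a$ be a minimum point of $\Pi_1-\psi$ on $\overline B_R$. By the $L^1$ bound on $\psi$, the minimum value is at most $\inf\Pi_1+o(1)$ as $\delta\to0$. By the upper bound on $\psi$, we get $a\in M$ for small $\delta$.
Hence $B_1(a)\subset B_R$, and
\begin{equation}\label{f:touch}
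\av_{B_t(a)}\Pi_1-\Pi_1(a)\ge\av_{B_t(a)}\psi-\psi(a)\ge0\qquad\forall t\le1 .
\end{equation}
Since $\Pi_1$ is strictly superharmonic outside $\Sigma\cup B_*$, this forces $a\in\Sigma$. It also gives $P_a(t)\ge-\e_0t$ for $t\le1$. For $t\ge1$, as $\Pi_1(a)<\Pi_*$, we have
$$P_a(t)\ge\Pi_*-\Pi(a)\ge-\lambda\psi_0(a)\ge-\e_0 .$$
Therefore $a\in\Ad\cap\Sigma$, and $a$ belongs to some $B_{r_i}(x_i)$. Then \eqref{f:cusp} contradicts \eqref{f:touch} with $t=4r_i$.
\end{proof}

\subsection{Step 6 (conclusion)}
Fix a direction $e$ and $\e\in(0,1)$. By Claim E, $\Sigma$ is contained in a finite union $N$ of open cylinders parallel to $e$, whose radii satisfy $\sum_ir_i^{d-2+\beta}\le\e$. The chords of $\Om\sm N$ are chords of $\Om$.
Let $G^N_m$ and $\GG^N_e\ge0$ be the functions of Section \ref{s:prel} relative to the set $\Om\sm N$.

Outside $\Sigma$, $\chi$ has locally bounded variation, and $h$ is smooth away from the origin. So $u\in W^{1,1}_{\rm loc}(\R^d\sm\Sigma)$, and \eqref{f:line} holds for a.e.\ line not contained in $N$. As $\overline\Om\sm N$ is a
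compact subset of $\R^d\sm\Sigma$, the function $w=m\chi_{N^c}$ satisfies
$$\lim_{\delta\to0}\int_\Om w\,\partial_eu^\delta=0 .$$
The difference $G_w(z)-G^N_m(z)$ only involves the points $x\in\Om$ such that exactly one of $x$ and $x+z$ lies in $N$. Hence
$$|G_w(z)-G^N_m(z)|\le C\sum_ir_i^{d-2}\min\{r_i,|z|\}.$$
Moreover $|\nabla h^\delta(z)|\le C|z|^{\beta-d-1}$, uniformly in $\delta$. From \eqref{f:test} and Fatou's lemma we obtain
$$\int_{\{z\cdot e>0\}}\GG^N_e\,|\partial_eh|\le C\sum_ir_i^{d-2}\int\min\{r_i,|z|\}\,|z|^{\beta-d-1}dz\le C\sum_ir_i^{d-2+\beta}\le C\e .$$
As $\e\to0$, we have $|\Om\cap N|\to0$, so $\GG^N_e\to\GG_e$ pointwise. By Fatou's lemma again, $\GG_e\equiv0$.

This is Claim 1 of Section \ref{s:general}, with $S=(0,\infty)$. Steps 2--4 of that section now show that $\Om$ is equivalent to a union of pairwise independent balls. Since every radius is active, there is only one ball. \qed

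\end{document}
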